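# Exact essential singularities of the large-$q$ random-bond Potts model in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-order transition of the $q=\infty$ Potts model in $d\ge3$ is studied rigorously for weak bounded bond disorder of strength $\delta$. The shift of the transition temperature and the reductions of the latent heat and of the magnetization jump are determined up to powers of $\delta$. Each is given by a large-deviation cost minimized over lattice boxes. For bimodal couplings in 3d the cost is $\kappa\delta^{-3}-\kappa'\delta^{-2}+\dots$, with $\kappa\approx2.016$ and $\kappa'\approx3.823$, and the coefficient of $\delta^{-1}$ is periodic in $1/\delta$. The earlier prediction $\kappa=3\ln2$ is therefore incorrect. Symmetric disorder always raises the transition temperature, whereas skewed disorder can lower it.

---

Quenched impurities act on a first-order transition like a random field that prefers one phase or the other [1]. In 2d this removes the latent heat [2], and for the Potts model the rounding length has recently been estimated rigorously [3]. In 3d weak disorder is expected to preserve phase coexistence. This is a theorem for the random-field Ising model [4] and for systems with a suitable symmetry [5], and Zahradník's extension of Pirogov–Sinai theory to random interactions is reviewed in [6].

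For the large-$q$ Potts model in 3d, Mercaldo, Anglès d'Auriac and Iglói [7] argued that weak disorder produces essential singularities of the form $\exp(-\mathrm{const}/\delta^3)$. Their later paper [8] gave explicit droplet densities by assuming that the relevant droplets are cubes in which every bond is strong, or every bond is weak. To our knowledge this heuristic calculation is still the most precise one available.

Here we calculate these singularities rigorously, for every bounded distribution and every $d\ge3$, obtaining all power-law terms in the exponent. The optimal droplets turn out not to be made of extreme bonds only, which changes even the leading coefficient. The persistence of the first-order transition is only a step in the argument, but we prove it because we need it with quantitative bounds.

We consider the Potts model on $\mathbb Z^d$ with couplings $J_e=J(1+\delta\xi_e)$. The $\xi_e$ are i.i.d. and non-constant, with mean zero and $|\xi_e|\le1$. In the large-$q$ limit, with the reduced temperature of [7], the partition function is dominated by the *optimal sets* of bonds $G$, which maximize [9]

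$$\phi(G)=c(G)+K(G),\qquad K_e=\frac{J_e}{T}=\frac bd(1+\delta\xi_e),\qquad b=\frac{dJ}{T}. \tag{1}$$

Here $c(G)$ is the number of clusters. For any field $Y$ on sites or bonds, $Y(A)$ denotes its sum over $A$. Distances are in the sup norm, and constants $c,C>0$ depend only on $d$ and the law of $\xi$.

For a finite set of sites $A$, let $E_+(A)$ be the bonds inside $A$, $E_-(A)$ the bonds touching $A$, and $\partial A=E_-\setminus E_+$. With free boundary conditions $G\subseteq E_+(A)$. With wired ones $G\subseteq E_-(A)$, and only clusters contained in $A$ are counted.

The function $\phi$ is supermodular [9], which has the following standard consequences [10]. Smallest and largest optimal sets exist and increase with $b$. As a box grows, its smallest free optimal set increases to a limit $G^f(b)$, and its largest wired one decreases to a limit $G^w(b)\supseteq G^f(b)$. These limits are left- and right-continuous in $b$, respectively.

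By monotone convergence the maximum of $\phi$ per site tends to $\Phi(b)=\bar c^f+b\varepsilon^f=\bar c^w+b\varepsilon^w$. Here $\bar c$ is the mean number of clusters per site, and $b\varepsilon$ is the mean weight $K$ of occupied bonds per site. Both $\varepsilon^f$ and $\varepsilon^w$ are subgradients of the convex function $\Phi$, hence they are its one-sided derivatives. So $G^f=G^w$ a.s. except at countably many $b$, and

$$G^w(b)\subseteq G^f(b')\quad(b<b'),\qquad \Delta e/T=\bar c^f-\bar c^w, \tag{2}$$

where $\Delta e$ is the latent heat. The magnetization $m$ is the probability that a site lies in an infinite cluster of $G^w$, and it is right-continuous in $b$.

In the pure system the optimal set jumps from empty to full at $T_c(0)=dJ$, where $b=1$, and $\Delta m=\Delta e/T_c=1$. With disorder, a connected set $A$ may become ordered inside the empty graph ($+$), or break into isolated sites inside the full graph ($-$). The gains are

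$$\begin{aligned} g_+(A)&=K(E_+(A))-|A|+1=h(A)-t(A)+1,\\ g_-(A)&=|A|-K(E_-(A))=-h(A)-t(A),\end{aligned} \tag{3}$$

with $h_x=\frac12\sum_{e\ni x}K_e-1$ and $t(A)=\frac12K(\partial A)$. Equivalently,

$$g_\pm(A)=\frac{b\delta}{d}\big[\pm\xi(E_\pm(A))-s_\pm(A)\big]+O(|b-1||A|), \tag{4}$$

where $s_+=(|\partial A|-2d)/2\delta$ and $s_-=|\partial A|/2\delta$. The number of bonds involved is $N_\pm=d|A|\mp|\partial A|/2$.

Let $\psi_\pm(\lambda)=\ln\mathbb E e^{\pm\lambda\xi}$ and $I_\pm(z)=\sup_{\lambda\ge0}[\lambda z-\psi_\pm(\lambda)]$. We define the cost of a rectangular box $B$ with at least two sites, and the optimal cost, by

$$\mathcal I_\pm(B)=N_\pm I_\pm(s_\pm/N_\pm),\qquad \mathcal I^*_\pm=\min_B\mathcal I_\pm(B). \tag{5}$$

Put also $k_\pm(z)=dI_\pm(z)/z^d$ and $\kappa_\pm=\min_{z>0}k_\pm(z)$. We have $I_\pm(z)\ge z^2/2$, and $I_\pm'$ diverges at $\operatorname{ess\,sup}(\pm\xi)$. The minimizers of $k_\pm$ therefore form a compact subset $\mathcal M_\pm$ of the open interval $(0,\operatorname{ess\,sup}(\pm\xi))$, on which $I_\pm$ is smooth. Let $z_+=\min\mathcal M_+$ and $z_-=\max\mathcal M_-$. We write $X\doteq Y$ if $\delta^C\le X/Y\le\delta^{-C}$.

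**Theorem.** *Let $d\ge3$ and let $\delta>0$ be small enough. There is a temperature $T_c(\delta)$ above which $m=0$ and at which $m$ jumps to $\Delta m>0$. At $T_c$, let $\rho_+$ be the density of non-isolated sites of $G^f$, and $\rho_-=1-\Delta m$ the density of sites in finite clusters of $G^w$. Then*

$$\rho_\pm\doteq e^{-\mathcal I^*_\pm},\qquad 1-\frac{\Delta e}{T_c}\doteq\frac{|T_c(\delta)-T_c(0)|}{J}\doteq e^{-\min(\mathcal I_+^*,\mathcal I_-^*)}, \tag{6}$$

$$\mathcal I^*_\pm=\kappa_\pm\delta^{-d}\big[1\pm(d-1)z_\pm\delta+o(\delta)\big]. \tag{7}$$

*Moreover $T_c(\delta)>T_c(0)$ if $\kappa_-\le\kappa_+$, in particular for every symmetric law, and $T_c(\delta)<T_c(0)$ otherwise.*

We begin with (7). A box of finite cost has $s_\pm\le N_\pm$, which forces $|\partial B|\le C\delta|B|$ and hence $|\partial B|\ge c\delta^{1-d}$. Let $H=2d|B|/|\partial B|$ be the harmonic mean of its sides. Substitution in (5) gives

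$$\mathcal I_\pm(B)=\delta^{-d}\,\frac{|B|}{H^d}\,k_\pm(z)\,(1\pm\delta z)^{d-1},\qquad z=\frac{s_\pm}{N_\pm}=\frac1{\delta(H\mp1)}. \tag{8}$$

These identities are exact for the lower sign, and hold up to factors $1+O(\delta^{d-1})$ for the upper one. Now $|B|\ge H^d$, with equality for cubes, and some cube has $z=z_\pm+O(\delta)$. Hence for a minimizing box $z$ approaches $\mathcal M_\pm$ and $|B|=O(\delta^{-d})$, and (7) follows.

To prove (6) we need an exact notion of droplet. From now on $\delta$ and $|b-1|$ are below $1/100$. The gains of the free and wired optimal sets over the homogeneous ones are

$$U(A)=\max_{G\subseteq E_+(A)}\phi(G)-|A|,\qquad W(A)=\max_{D\subseteq A}f(D),\quad f(D)=g_-(D)+U(D),$$

where $D$ represents the sites not connected to the outside.

The function $U$ is the maximum over $G\subseteq E_+(A)$ of $K(G)$ minus the graphic rank of $G$, so it is supermodular in $A$. The same then holds for $f$ and $W$. Both $U$ and $W$ vanish on $\emptyset$, are superadditive, and increase by between $0$ and $4$ when a site is added. Also, $f$ is additive over non-adjacent sets.

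Order the sites lexicographically, and let $\Pi=\{y<x:|y-x|\le R\}$. We use the marginal gains

$$u_x^R=U(\Pi\cup\{x\})-U(\Pi),\qquad v_x^R=W(\Pi\cup\{x\})-W(\Pi),$$

as in Shapley's construction for convex games [11]. They lie in $[0,4]$, are continuous in $b$, and increase with $R$ to limits $u_x^\infty$, $v_x^\infty$. Adding the sites of $A$ in order gives

$$\sum_{x\in A}u_x^{r(x)}\le U(A)\le u^{\operatorname{diam}A}(A), \tag{9}$$

where $r(x)$ is the radius of the largest cube centred at $x$ inside $A$. The same holds for $v$ and $W$.

Call a finite set *solid* if it and its complement are connected. The *filling* of a connected set is obtained by adding the finite components of its complement, and it is solid. We define two kinds of droplet:

- A $+$*droplet* is the filling of a connected set $P$ with $|P|\ge2$ and $U(P)=g_+(P)$.
- A $-$*droplet* is the filling of a non-empty connected set $D$ with $W(D)=f(D)$.

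Non-trivial clusters of free optimal sets are such sets $P$, and components of maximizers of $f$ are such sets $D$. Whether $A$ is a droplet depends only on the bonds touching $A$.

**Lemma 1.** *(i) If $A$ is a $+$droplet, then $U(A)\le g_+(A)+\sum_iW(A_i)$ for some disjoint $-$droplets $A_i\subsetneq A$. If $A$ is a $-$droplet, then $W(A)\le g_-(A)+\sum_iU(A_i)$ for some disjoint $+$droplets $A_i\subseteq A$.*

*(ii) If $u_x^{R'}>0$, then $x$ lies in a $+$droplet of diameter at most $2R'$. If $u_x^{R'}>u_x^R$, the diameter can be taken larger than $R$. The same holds for $v$ and $-$droplets.*

*(iii) With $\delta'=\delta+|b-1|$, every droplet has volume at least $c\delta'^{-d}$. Hence its boundary is at least $c\delta'^{1-d}$ and its diameter at least $c/\delta'$.*

*Proof.* (i) Fillings of disjoint connected sets are nested or disjoint. Let $S$ have connected complement, and take the maximal fillings in an optimizer for $S$. This gives $U(S)\le\sum U(A_i)$ with disjoint $+$droplets $A_i\subseteq S$, and likewise for $W$ with $-$droplets.

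Let $A$ be the filling of $P$. By supermodularity, some optimal set for $A$ contains $E_+(P)$. Let $P'\supseteq P$ be the corresponding cluster and $S=A\setminus P'$. All bonds touching $S$ lie inside $A$, so
$$U(A)=g_+(P')+U(S)=g_+(A)+f(S)\le g_+(A)+W(S).$$

Let $A$ be the filling of $D$. Some maximizer $D'$ of $f$ in $A$ contains $D$. If $S=A\setminus D'$ were non-empty, we would have
$$f(A)-f(D')\ge|S|-K(E_+(S))+U(S)\ge1,$$
contradicting maximality. Hence $W(A)=g_-(A)+U(A)$. The first paragraph now gives both claims.

(ii) Let $P$ be the cluster of $x$ in an optimal set for $\Pi\cup\{x\}$, with radius $R'$. Superadditivity gives $u_x^{R'}\le U(P)-U(P\setminus\{x\})$. This vanishes if $P=\{x\}$, and it is at most $u_x^R$ if $P$ stays within distance $R$ of $x$. For $v$, use the component of $x$ in a maximizer of $f$.

(iii) We have $|h_x|\le2\delta'$ and $t(P)\ge0.9|\partial P|/2d$, and $t(P)\ge3/2$ when $|P|\ge2$. So $g_+(P)\ge0$ implies $2\delta'|P|\ge t(P)/3\ge c|P|^{(d-1)/d}$. By (i), a $-$droplet either contains a $+$droplet or has $g_-\ge0$, and the same estimate applies. ∎

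Next we control sums of random fields over all shapes at once, by the coarse-graining of Fisher, Fröhlich and Spencer and of Chalker [12].

Let $\mathcal A_n$ be the family of solid sets containing the origin with $|\partial A|=n$. The boundary of a solid set is connected, when bonds on a common plaquette are called adjacent [13]. Hence $|\mathcal A_n|\le e^{Cn}$. Its members satisfy $\operatorname{diam}A\le n$ and $|A|\le(n/2d)^{d/(d-1)}$.

A field has *range* $r$ if its value at $x$ depends only on the bonds touching the cube of radius $r$ about $x$. The sites then split into $(2r+2)^d$ classes, each carrying independent values.

**Lemma 2.** *Let $Y$ be a translation-covariant field of range $r\ge1$ with $|Y|\le4$. Put $\bar Y=Y-\mathbb EY$ and $\theta_0=1/20d$. For $n\ge C$, each of the following holds for all $A\in\mathcal A_n$ simultaneously, except with probability $\exp(-n^{\theta_0})$.*

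*(a) If $r=1$, then $|\bar Y(A)|\le Cn$.*

*(b) If $r\ge C$, $\ \mathbb P(Y_0\ne0)\le r^{-10d^2}$ and $n\ge r^{9d}$, then $|\bar Y(A)|+\sum_{\operatorname{dist}(x,\partial A)\le r}|Y_x|\le n/r$.*

*Proof.* We first show a counting bound. Let $\zeta$ be a $0$–$1$ field of range $r'$ with $\mathbb P(\zeta_x=1)\le S^{-d}$, and let $n\ge S$. Then, except with probability $Cr'^de^{-n/S}$,

$$\sum_{\operatorname{dist}(x,\partial A)\le S}\zeta_x\le Cr'^d\,n/S\qquad\text{for all }A\in\mathcal A_n. \tag{10}$$

Indeed, the $S$-neighbourhood of $\partial A$ is covered by a connected family of at most $Cn/S$ cubes of an $S$-grid, and there are at most $e^{Cn/S}$ such families. For each family and each independence class, $\mathbb E\exp\sum\zeta_x\le e^{Cn/S}$. Markov's inequality gives (10).

For $\ell$ a power of two, let $A_\ell$ be the union of the dyadic $\ell$-cubes more than half filled by $A$. It is empty for $\ell\ge n$. The set $A_\ell\triangle A_{2\ell}$ lies in $2\ell$-cubes of which both $A$ and its complement occupy a fraction at least $2^{-d-1}$. By the isoperimetric inequality in a cube, each of these contains at least $c\ell^{d-1}$ bonds of $\partial A$. So $A_\ell\triangle A_{2\ell}$ consists of at most $Cn\ell^{1-d}$ cubes of side $\ell$, all within distance $2\ell$ of $\partial A$.

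Call an $\ell$-cube $Q$ bad if $|\bar Y(Q)|>\ell^{d-5/4}$. Let $\ell_0$ be the least power of two not below $\max(C,r^{4d})$. For $\ell\ge\ell_0$, Hoeffding's inequality in each class shows that $Q$ is bad with probability at most $\exp(-\ell^{1/5})$.

The good cubes contribute at most $Cn\ell^{-1/4}$ to $|\bar Y(A_\ell)-\bar Y(A_{2\ell})|$. For the bad cubes there are two cases.

- If $\ell\le n^{1/(2d+2)}$, we apply (10) with $r'=2\ell$ and $S=\ell^{d+1}$. The bad cubes near $\partial A$ have total volume at most $Cn/\ell$, except with probability $Cne^{-\sqrt n}$.
- For larger $\ell\le n$, there is no bad cube within distance $Cn$ of the origin, except with probability $Cn^d\exp(-n^{1/(10d+10)})$.

Summing over $\ell$ gives $|\bar Y(A_{\ell_0})|\le Cn\ell_0^{-1/4}$.

Finally, $A\triangle A_{\ell_0}$ lies within distance $\ell_0$ of $\partial A$, so it has at most $C\ell_0^dn$ sites. This proves (a). For (b), apply (10) to the indicator of $Y_x\neq0$, with $S=\ell_0$. The left-hand side of (b) is then at most $Cn(\ell_0^{-1/4}+r^d/\ell_0+r^{-10d^2}\ell_0^d)\le n/r$. ∎

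We can now locate the transition. As in Zahradník's version of Pirogov–Sinai theory [14] and in the renormalization arguments of [4], small droplets are absorbed into an effective field. The temperature is tuned scale by scale so that this field has almost zero mean.

**Lemma 3.** *There are $\theta_1,r_0>0$ such that for small $\delta$ there is $b_*$ with the following properties. At $b=b_*$,*

$$\mathbb P(0\text{ lies in a droplet of diameter}>r)\le2e^{-r^{\theta_1}}\quad(r\ge r_0),\qquad b_*-1=\mathbb E u_0^\infty-\mathbb E v_0^\infty. \tag{11}$$

*Furthermore, $|b_*-1|$ is smaller than any power of $\delta$.*

*Proof.* Take $L_0$ large and set
$$L_{k+1}=L_k^\alpha,\qquad \alpha=18d^2,\qquad p_k=\exp(-L_k^\theta),\qquad \theta=\theta_0/4d.$$
Let $\mathcal D_k$ be the event that the origin lies in a droplet with diameter in $(L_k,2L_{k+1}]$. Let $\mu_k(b)=\mathbb E[h_0+v_0^{L_k}-u_0^{L_k}]$.

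We construct nested closed intervals $\mathcal J_k$. On $\mathcal J_k$ we require $\mathbb P(\mathcal D_k)\le p_k$ and $|\mu_k|\le L_{k+2}^{-2}$, with $\mu_k=\mp L_{k+2}^{-2}$ at the two ends.

Let $\delta\le L_2^{-2}$ and $\mathcal J_0=\{|b-1|\le L_2^{-2}\}$. By Lemma 1, no droplet has diameter at most $2L_1$. Hence $u^{L_0}=v^{L_0}=0$ and $\mu_0=b-1$, and the requirements hold for $k=0$.

Now let $k\ge1$ and $b\in\mathcal J_{k-1}$. Put $R=L_{k-1}$, $M=R^{9d}=L_k^{1/2d}$ and $\tilde h=h+v^R-u^R$. Let $\Lambda$ be the cube of radius $2L_{k+1}$. We introduce two likely events.

For $j\le k-2$, the fields $X^j=u^{L_{j+1}}-u^{L_j}$ and $Y^j=v^{L_{j+1}}-v^{L_j}$ have range $L_{j+1}$. By Lemma 1(ii) they are non-zero with probability at most $p_j$. Define
$$\mathcal L(A)=\sum_{j\le k-2}\ \sum_{\operatorname{dist}(x,\partial A)\le L_{j+1}}(X^j_x+Y_x^j).$$
By (9), $U(A)\ge u^R(A)-\mathcal L(A)$ and $W(A)\ge v^R(A)-\mathcal L(A)$.

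Apply Lemma 2(a) to $(h-\mathbb Eh)/\delta$, and Lemma 2(b) to each $X^j$ and $Y^j$. Take a union bound over positions and over $n\ge M$. Except with probability $p_k/2$, every solid $A\subseteq\Lambda$ of diameter larger than $M$ then satisfies

$$|\tilde h(A)|+\mathcal L(A)\le|\mu_{k-1}||A|+C(\delta+L_1^{-1})|\partial A|\le t(A)/4. \tag{12}$$

Here we used $|A|\le(4L_{k+1}+1)|\partial A|$.

Secondly, let $Z$ be the set of sites of $\Lambda$ lying in droplets with diameter in $(R,M]$. Its indicator has range $M$, and $\mathbb E|Z|\le|\Lambda|p_{k-1}\le1$. An exponential Markov bound in each of the $O(L_k^{1/2})$ independence classes gives $|Z|\le L_k^{3/4}$, except with probability $p_k/2$.

On these two events we claim that
$$U(A)\le u^R(A)+4|A\cap Z|\qquad\text{for every $+$droplet }A\subseteq\Lambda,$$
$$W(A)\le v^R(A)+4|A\cap Z|\qquad\text{for every $-$droplet }A\subseteq\Lambda.$$
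We use induction on $|A|$, treating $+$ before $-$. For diameter at most $R$ the claim is (9). For diameter in $(R,M]$ it holds because $A\subseteq Z$. For a larger $+$droplet, Lemma 1(i), the induction hypothesis, (3) and (12) give
$$U(A)\le h(A)-t(A)+1+v^R(A)+4|A\cap Z|\le u^R(A)+4|A\cap Z|-t(A)/2 .$$
The same calculation applies to $-$droplets, which proves the claim.

Compare the last bound with $U(A)\ge u^R(A)-t(A)/4$, or with its analogue for $W$. Every droplet in $\Lambda$ of diameter larger than $M$ has $t(A)\le16L_k^{3/4}$, and so has diameter less than $L_k$. Thus $\mathbb P(\mathcal D_k)\le p_k$ on $\mathcal J_{k-1}$. Moreover $|\mu_k-\mu_{k-1}|\le4p_{k-1}\le\frac12L_{k+1}^{-2}$ there, so continuity provides $\mathcal J_k\subseteq\mathcal J_{k-1}$.

Any $b_*\in\bigcap_k\mathcal J_k$ satisfies (11), with $\theta_1=\theta/\alpha$ and $r_0=L_0$. Lemma 1(ii) and (iii) now give $|b_*-1|\le8\exp[-(c/\delta')^{\theta_1}]\le\delta'/2$. Hence $\delta'\le2\delta$, and the last assertion follows. ∎

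From now on $b=b_*$. A site that is not isolated in $G^f$ lies in a $+$droplet, and a site in a finite cluster of $G^w$ lies in a $-$droplet. By (11), $G^f(b_*)$ has no infinite cluster, while $m(b_*)$ is close to one. By (2), the transition therefore occurs at $T_c=dJ/b_*$ and is of first order.

To obtain (6) we must sum over droplet shapes while losing only a power of $\delta$. The usual contour count loses a factor $\exp(C\delta^{1-d})$, which would hide both the second term of (7) and the sign of the shift. The next lemma avoids this loss. Near-minimizers of the boundary are known to be close to cubes [15], and cube-like critical droplets are familiar from low-temperature nucleation [16]. We need a version that charges each corner separately.

Let $\nabla=\nabla_1\cdots\nabla_d$, with $\nabla_i\chi(x)=\chi(x)-\chi(x-e_i)$. For a box $B=\prod_i[x_i^-,x_i^+)$, let $\mathrm d_B(x)$ be the distance from $x$ to the nearest of the points $(x_1^\pm,\dots,x_d^\pm)$.

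**Lemma 4.** *Let $|A|=l^d$ and $|\partial A|=2d(1+\eta)l^{d-1}$, with $l$ large and $\eta$ small. There is a box $B$ inside the bounding box of $A$, with $|B|=(1+O(\eta))l^d$ and $|\partial B|=2d(1+O(\eta))l^{d-1}$, such that*

$$\mathcal X:=\frac{l\,(|\partial A|-|\partial B|)}{2(d-1)}-(|A|-|B|)\ \ge\ c\,|A\triangle B|+c\!\!\sum_{x:\ \nabla(1_A-1_B)(x)\ne0}\!\!\min(\mathrm d_B(x),l). \tag{13}$$

*Proof.* Let $p_i(S)$ be the number of lattice lines in direction $i$ that meet $S$, and let $p=\sum_ip_i$. Write $|\partial A|=2p(A)+2\sigma$, where $\sigma$ counts the intervals of $A$ beyond the first on each line.

The Loomis–Whitney inequality [17] states that $\prod_ip_i(S)\ge|S|^{d-1}$, so $p(S)\ge d|S|^{(d-1)/d}$. It follows that $\sigma\le d\eta l^{d-1}$ and $p_i(A)\le(1+C\sqrt\eta)l^{d-1}$.

Put $F(S)=\frac l{d-1}p(S)-|S|$, so that $\mathcal X=F(A)-F(B)+\frac l{d-1}\sigma$. The same inequality gives

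$$F(A)-F(S)\le C(\eta+w^2)\,l^d\qquad\text{if }|S|=(1+w)l^d,\ |w|\le\tfrac12 . \tag{14}$$

We first trim $A$. Fix a small $\gamma>0$, and take $\eta$ small and $l$ large depending on $\gamma$. As long as one of the $2d$ outermost slices of the current set has $j\le(1-\gamma)l^{d-1}$ sites, delete that slice. By Loomis–Whitney in the slice, $p$ decreases by some $\Delta p\ge(d-1)j^{(d-2)/(d-1)}$. Hence $F$ decreases by at least $c_\gamma(l\Delta p+j)$.

By (14), the deleted fraction $w$ satisfies $c_\gamma w\le C(\eta+w^2)$ while $w\le1/2$. Since $w$ grows in steps of at most $1/l$, it never exceeds $C_\gamma\eta$. The procedure stops at $A'=A\cap B$, where $B$ is the bounding box of $A'$. If $\tau$ is the number of lines that meet $A$ but not $B$, we have shown that
$$F(A)-F(A')\ge c_\gamma(l\tau+|A\setminus B|).$$

In each direction, both outermost slices of $A'$ have more than $(1-\gamma)l^{d-1}$ sites. So at least $(1-2\gamma-C\sqrt\eta)l^{d-1}$ lines meet $A'$ in both of them. On all but at most $\sigma$ of these lines, $A'$ contains the whole segment in between. Every slice of $B$ thus contains at least $(1-3\gamma)l^{d-1}$ sites of $A'$. Consequently the sides of $B$ are $(1+O(\gamma))l$, and $A'$ misses only a fraction $O(\gamma)$ of each slice.

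We now fill $B$. In a given slice, let $\varphi$ be the missing fraction of sites, and $\varphi_i$ the fraction of lines in direction $i$ that miss $A'$. Loomis–Whitney gives $(1-\varphi)^{d-2}\le\prod_i(1-\varphi_i)$, so $\sum_i\varphi_i\le(d-2)(1+O(\gamma))\varphi$.

Multiply by the size of the slice and sum over all slices. Each line lies in $d-1$ slices and each site in $d$, so
$$(d-1)\,l\,[p(B)-p(A')]\le d(d-2)(1+O(\gamma))\,|B\setminus A|.$$
Since $d(d-2)=(d-1)^2-1$, for small $\gamma$ this gives $F(A')-F(B)\ge|B\setminus A|/2(d-1)^2$. Altogether,

$$\mathcal X\ge c\,(|A\triangle B|+l\sigma+l\tau). \tag{15}$$

By (14), the fraction $w'=|B\setminus A|/l^d=O(\gamma)$ satisfies $w'\le C\eta+C(w'+C_\gamma\eta)^2$, so $w'=O(\eta)$. This gives the estimate for $|B|$. The estimate for $|\partial B|$ follows from $F(B)\le F(A)$ and Loomis–Whitney.

It remains to charge the corners. Suppose $\nabla(1_A-1_B)(x)\ne0$ and $\mathrm d_B(x)\ge1$. Choose $i$ with $\min_\pm|x_i-x_i^\pm|=\mathrm d_B(x)$. On one of the $2^{d-1}$ lines in direction $i$ that enter $\nabla$ at $x$, the function $1_A-1_B$ jumps between $x_i-1$ and $x_i$. Since $1_B$ does not jump there, this is a bond of $\partial A$, and we assign $x$ to it. Each bond receives at most $2^{d-1}$ points.

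Lines that miss $B$, or meet $A$ in several intervals, carry at most $2\tau+4\sigma$ bonds of $\partial A$ in total. Any other line that receives a point $x$ carries two bonds of $\partial A$, and it contains at least $\min(\mathrm d_B(x),l/2)$ sites of $A\triangle B$. The sum in (13) is therefore at most $C(|A\triangle B|+l\sigma+l\tau)$, and (15) completes the proof. ∎

We now prove the upper bound

$$\mathbb P(0\text{ lies in a }\pm\text{droplet})\le\delta^{-C}e^{-\mathcal I_\pm^*}. \tag{16}$$

We fix the sign and mostly omit it from the notation. By (7), probabilities below $\exp[-(\kappa+c)\delta^{-d}]$ are negligible. By (11) we may assume that the droplet $A$ lies in the cube $\Lambda$ of radius $\delta^{-(d+1)/\theta_1}$.

Iterating Lemma 1(i) gives a finite tree of droplets $A_i$ with root $A$. The signs alternate, and the children of each droplet are disjoint subsets of it. Since $U,W\ge0$, the gains (3) of the members have a non-negative sum. The signed sum of their indicators is $\pm1_S$ for some $S\subseteq A$.

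Let $n=\sum_i|\partial A_i|$ and $\hat\xi_x=\frac12\sum_{e\ni x}\xi_e$. By Lemma 1(iii) the tree has at most $C\delta^{d-1}n$ members, and by Lemma 3 the term $|b-1||\Lambda|$ is smaller than any power of $\delta$. Therefore

$$\pm\hat\xi(S)\ge(1-C\delta)\,n/2\delta . \tag{17}$$

Call a *candidate* any such tree of solid subsets of $\Lambda$ whose boundaries all have size at least $c\delta^{1-d}$. Since $\delta^{1-d}\gg\ln|\Lambda|$, there are at most $e^{Cn}$ candidates with a given $n$.

Consider first $n>C_1\delta^{1-d}$, and let $\Xi_n$ be the maximum of $|\hat\xi(S)|$ over these candidates. By Lemma 2(a) and a union bound over $\Lambda$, its median is at most $Cn$. It is a convex function of $\xi$ with Lipschitz constant at most $Cn^{d/2(d-1)}$.

Talagrand's inequality [18] states that a convex $L$-Lipschitz function of independent variables in $[-1,1]$ exceeds its median by $y$ with probability at most $4e^{-y^2/16L^2}$. So the probability that some candidate satisfies (17) is at most $4\exp(-cn^{(d-2)/(d-1)}/\delta^2)$. The sum over $n$ is negligible when $C_1$ is large.

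For $n\le C_1\delta^{1-d}$, write $|A|=l^d$ and $n=2d(1+\eta)l^{d-1}$, where $\eta\ge0$. The sum $\hat\xi(S)$ is a combination of the $\xi_e$ with weights in $[0,1]$ of total at most $dl^d$. By convexity of $\psi$, Chernoff's bound for (17) is
$$\exp\!\big[-(1-C\delta)^d(1+\eta)^d\,k(z)\,\delta^{-d}\big],\qquad z=\frac{(1-C\delta)(1+\eta)}{\delta l}.$$
The number of candidates is only $\exp(C\delta^{1-d})$. For any fixed $\epsilon>0$ we may thus assume that $\eta\le\epsilon$ and that $z$ is within $\epsilon$ of $\mathcal M$.

A tree with two or more members has $n\ge|\partial A|+c\delta^{1-d}$, and hence $\eta\ge c$. For small $\epsilon$ the tree therefore consists of $A$ alone, and $g_\pm(A)\ge0$. By (4), $\pm\xi(E_\pm(A))\ge s(A)-1$.

Let $B$ be the box of Lemma 4, and put $z_B=s(B)/N(B)=(1+O(\epsilon))/\delta l$ and $\lambda=I'(z_B)$. On $\mathcal M$ we have $zI'=dI$, which is equivalent to $d\psi(\lambda)=(d-1)z\lambda$. Hence
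$$\frac{\lambda}{2\delta}=(1+O(\epsilon))\,\frac{l\,d\psi(\lambda)}{2(d-1)} .$$
The Chernoff exponent of $A$ at this $\lambda$ is therefore
$$\lambda s(A)-N(A)\psi(\lambda)=\mathcal I(B)+d\psi(\lambda)\Big[\mathcal X+O(\epsilon)\,l\,\big||\partial A|-|\partial B|\big|\Big].$$
By (13), $l\big||\partial A|-|\partial B|\big|\le C(\mathcal X+|A\triangle B|)\le C\mathcal X$. For small $\epsilon$ we conclude that $\mathbb P(g_\pm(A)\ge0)\le Ce^{-\mathcal I^*-c\mathcal X}$.

Given $B$, the set $A$ is determined by $\nabla(1_A-1_B)$, which takes boundedly many values. Using (13) and $l\ge c/\delta$,
$$\sum_Ae^{-c\mathcal X}\le\prod_{\operatorname{dist}(x,\Lambda)\le1}\Big(1+Ce^{-c\min(\mathrm d_B(x),\,1/\delta)}\Big)\le C .$$
The last step holds because only $O(y^d)$ sites have $\mathrm d_B\le y$, and $|\Lambda|$ is polynomial in $1/\delta$. The number of boxes $B\subseteq\Lambda$ is also polynomial, so (16) follows.

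For the lower bounds, let $B$ minimize (5). Tilt the bonds of $E_\pm(B)$ by $\lambda=I'(z_B)$, so that their signed sum has mean $s$ and variance of order $N$. By the Berry–Esseen theorem it lies in $[s+2,s+C]$ with tilted probability at least $cN^{-1/2}$. By (4),
$$\mathbb P\big(g_\pm(B)\ge c\delta\big)\ge cN^{-1/2}e^{-\mathcal I^*_\pm}.$$

If $g_+(B)>0$, then $U(B)>0$, and $G^f$ has a bond in $B$. If $g_-(B)>0$, then $W(B)>0$, and $G^w$ has a cluster contained in $B$. By (9), we also have $|B|\,\mathbb Eu_0^\infty\ge\mathbb EU(B)$ and $|B|\,\mathbb Ev^\infty_0\ge\mathbb EW(B)$.

Finally, $\rho_+/2\le1-\bar c^f\le\rho_+$ and $\bar c^w\le\rho_-$. Combining these facts with (16) and Lemma 1(ii),
$$\rho_+\doteq1-\bar c^f\doteq\mathbb Eu_0^\infty\doteq e^{-\mathcal I_+^*},\qquad \rho_-\doteq\bar c^w\doteq\mathbb Ev_0^\infty\doteq e^{-\mathcal I_-^*}.$$
By (2) and (11),
$$1-\frac{\Delta e}{T_c}=(1-\bar c^f)+\bar c^w,\qquad 1-\frac{T_c(0)}{T_c(\delta)}=\mathbb Ev_0^\infty-\mathbb Eu_0^\infty .$$
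The two terms of the last difference cannot cancel. By (7), $\mathcal I_+^*-\mathcal I_-^*\ge c\delta^{1-d}$ if $\kappa_-\le\kappa_+$, and $\mathcal I_-^*-\mathcal I_+^*\ge c\delta^{-d}$ otherwise. This proves the Theorem. ∎

We turn to the model of [7], with $d=3$ and $\xi=\pm1$ equally likely. Here $k(z)=3\sum_{j\ge1}z^{2j-3}/[2j(2j-1)]$ is strictly convex. Its unique minimizer is $z_*=\tanh\lambda_*$, where
$$2\lambda_*\tanh\lambda_*=3\ln\cosh\lambda_* .$$
Thus $\lambda_*\approx1.812$, $z_*\approx0.948$ and $\kappa=\lambda_*/z_*^2\approx2.016$. Since the minimizer is interior, $\kappa<k(1)=3\ln2$. We also need $a=z_*^2k''(z_*)/\kappa=3z_*/[\lambda_*(1-z_*^2)]-6\approx9.51$.

Put $y=1/\delta z_*$. Comparing with the best cube in (8), a minimizing box for the lower sign has sides $\ell_i=y+O(1)$. Let $\bar\ell$ be their mean, $x=\bar\ell+1-y$ and $Q=\sum_i(\ell_i-\bar\ell)^2$. Then $H=\bar\ell+O(\delta)$ and $|B|/H^3=1+Q/2y^2+O(\delta^3)$, so (8) becomes
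$$\mathcal I_-(B)=\kappa\delta^{-3}\Big[1-\frac2y+\frac{1+2x+ax^2/2+Q/2}{y^2}\Big]+O(1).$$
For given $\sum_i\ell_i$, the least value of $Q$ is $0$ if this sum is divisible by $3$, and $2/3$ otherwise. Consequently $\ln[(T_c(\delta)-T_c(0))/J]$, $\ln(1-\Delta e/T_c)$ and $\ln(1-\Delta m)$ are all equal to

$$-\frac{\kappa}{\delta^3}+\frac{2\kappa z_*}{\delta^2}-\frac{\lambda_*}{\delta}\,\omega\!\Big(\frac1{\delta z_*}\Big)+O\Big(\ln\frac1\delta\Big), \tag{18}$$

where
$$\omega(y)=1+\min_{j\in\mathbb Z}\Big[2\Big(\frac j3-y\Big)+\frac a2\Big(\frac j3-y\Big)^2+\frac13\,1_{3\nmid j}\Big].$$
The function $\omega$ has period one and is piecewise parabolic. It is not constant, so these logarithms have no asymptotic expansion in powers of $\delta$ beyond the second term.

Table 1 compares the result with eq. (15) of [8], which expresses the densities through the breaking-up lengths $\rho_\pm^{-1/3}$. The exponent $3$ and the direction of the shift predicted there are confirmed, but the coefficients are not. It is cheaper to use a slightly larger box and to tolerate a small fraction of unfavourable bonds.

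**Table 1.** Weak bimodal disorder in 3d.

| | Extreme cubes [8] | Exact |
|---|---|---|
| Fraction of favourable bonds in the optimal box | $1$ | $(1+z_*)/2\approx0.974$ |
| Coefficient of $\delta^{-3}$ in $-\ln\rho_\pm$ | $3\ln2\approx2.079$ | $\kappa\approx2.016$ |
| Coefficient of $\delta^{-2}$ in $-\ln\rho_\pm$ | $\pm6\ln2\approx\pm4.159$ | $\pm2\kappa z_*\approx\pm3.823$ |
| Coefficient of $\delta^{-1}$ in $-\ln\rho_-$ | $3\ln 2$ (interpolated) | $\lambda_*\,\omega(1/\delta z_*)$ |

The direction of the shift is not universal. Take $\xi=1$ with probability $1/10$ and $\xi=-1/9$ otherwise. Then $\kappa_+\le k_+(1)=d\ln10$, whereas $I_-(z)\ge z^2/2$ and $z\le1/9$ give $\kappa_-\ge9d/2$. For this law the disorder lowers $T_c$, and the reduction of the magnetization jump is exponentially smaller than that of the latent heat.

These results concern $q=\infty$ and asymptotically weak disorder. They do not conflict with the numerical data of [7,8], which were taken at $\delta\ge0.4$. The tricritical point and the continuous transition at strong disorder lie outside the present method, and our knowledge of them remains numerical.
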